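\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Exact asymptotic transport capacity of optimally routed complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to leading order the smallest maximum node betweenness $B^*$ that any routing can achieve on a broad class of sparse networks with $N$ nodes. We prove that $B^*$ is asymptotic to the larger of $N\ln N/H$ and $2N\Lambda$. Here $H$ is a path entropy fixed by the local structure of the network, and $\Lambda$ measures its worst vertex bottleneck. On Barab\'asi-Albert networks with $m\ge3$ links per new node the entropy term dominates, and $H=\ln(em/2)+o(1)$ for large $m$. On the giant component of an Erd\H{o}s-R\'enyi network of mean degree $c$, the ratio $B^*/(N\ln N)$ tends to $\max\{1/H,\,2/(c-1-\ln c)\}$, and each term dominates for some $c$. The optimal betweenness therefore has exponent exactly one in both ensembles, below the exponents fitted earlier for heuristic routing.
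\end{abstract}

\maketitle

\noindent{\bf A network jams when its busiest node receives more traffic than it can forward. Simulations show that good routes postpone jamming considerably, but they do not show how far the best routes can go on a large network. We answer this question for two standard network models by proving that only two obstacles matter. The first is a shortage of choices: a particle must be able to reach any of $N$ destinations, and since hubs can serve only a small share of the traffic, this takes a number of hops proportional to $\ln N$. The second is a part of the network that can be reached only through a few nodes. The stronger obstacle sets the capacity, including its constant factor.}

\section{Introduction}

\noindent If each node forwards one particle per time step and traffic is uniform, jamming begins at the insertion rate $r_c=(N-1)/B_{max}$, where $B_{max}$ is the largest betweenness \cite{Guimera}. Yan {\it et al.} \cite{Yan} raised $r_c$ by penalizing nodes of high degree. Danila, Yu, Marsh, and Bassler \cite{Danila1,Danila2} did better by repeatedly lengthening the links of the busiest node. For mean degree 6 and $N\le1600$ they fitted $B_{max}\propto N^{1.214\pm0.022}$ on Erd\H{o}s-R\'enyi (ER) networks and $B_{max}\propto N^{1.273\pm0.009}$ on Barab\'asi-Albert (BA) networks. They argued from their data that the method is nearly optimal and keeps paths logarithmically short. The optimum $B^*$ itself, a fractional version of the vertex forwarding index \cite{Chung}, was not determined.

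The rigorous results known to us leave a gap. Write $\partial S$ for the set of nodes outside $S$ that have a neighbor in $S$, and put
\begin{equation}
\Lambda=\max_{1\le|S|\le N/2}\frac{|S|}{|\partial S|}.
\end{equation}
The separator bound of Sreenivasan {\it et al.} \cite{Sreenivasan} shows that $B^*$ is at least of order $N\Lambda$. The flow-cut theorem for node capacities \cite{LR,FHL} gives $B^*=O(N\Lambda\ln N)$. These bounds differ by a logarithm and fix no constant. BA networks are known to be edge expanders \cite{MPS}, which controls the loads of links but not those of hubs. Their vertex expansion has been established for certain ranges of linear set sizes \cite{Pittel}. Sharp asymptotics exist for random link capacities on the complete graph \cite{AMS}. For sparse networks there are cavity calculations \cite{YS}, and numerical evidence that random regular graphs nearly attain the bound imposed by their mean path length \cite{SGK}.

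We close the gap with three results, stated precisely in Sec.~III.

1. Under four deterministic conditions, $B^*\sim\max\{N\ln N/H,\,2N\Lambda\}$. The constant $H>0$ is the limit of a sequence of concave programs, with an explicit error bound.

2. On BA networks with $m\ge3$, $B^*\sim N\ln N/H_{BA}(m)$. This includes the case $m=3$ simulated in Ref.~\cite{Danila2}.

3. On the ER giant component, $B^*\sim N\ln N\max\{1/H_{ER}(c),\,2/(c-1-\ln c)\}$ for every $c>1$.

\noindent Several ideas in the proofs have precedents. The time scale ``$\ln N$ divided by an entropy'' is familiar from the mixing of random walks \cite{BHS,SlyYang}. Lemma 1(b) is in the spirit of local algorithms for packing problems \cite{KMW}. Lemma 4 uses clustering by exponential clocks \cite{BNS,MPX}. Lemma 5 uses the fact that small subgraphs of random graphs are nearly forests, as in Ref.~\cite{ABLT}.

Section II defines the model and derives estimates for weighted distances. Section III proves the general formula and applies it to the two ensembles. Section IV gives our conclusions and the questions left open.

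\section{Model}

Let $G$ be a connected network with $N$ nodes and degrees $k_v$. A routing assigns to each ordered pair $s\ne t$ a probability distribution on the self-avoiding paths from $s$ to $t$. The betweenness $B_v$ is the expected number of these $N(N-1)$ paths that contain $v$. We count both endpoints, which adds a negligible $N-1$ to the values of Ref.~\cite{Danila2}. The minimum of $\max_vB_v$ over all routings is $B^*$.

It is standard that $B^*$ is the value of a linear program of polynomial size \cite{SM}. Adding up the flow toward each destination and canceling cycles turns an optimal solution into a static loop-free routing table, possibly with unequal splitting. Drawing one path per pair independently changes $B^*$ by only $O(\sqrt{B^*\ln N})$ \cite{RT}. Our asymptotic results therefore hold for single-path routings too, and are attained in polynomial time.

Give the nodes weights $w_v\ge0$ with mean $\bar w$. Let $d(s,t)$ be the least total weight of a path from $s$ to $t$, endpoints included. The minimax theorem gives
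\begin{equation}\label{dual}
\frac{B^*}{N}=\max_{w:\ \bar w=1}\ \frac1{N^2}\sum_{s\ne t}d(s,t).
\end{equation}
Let $f(s)$ be the median of $d(s,\cdot)$, and let the typical distance $\Delta$ be the median of $f$. We always take the lower median.

We consider sequences of networks with $N\to\infty$ that satisfy the following conditions. Each inequality is required for all sufficiently large $N$.

(i) For every radius, the ball around a uniformly random node converges in distribution.

(ii) For every $\varepsilon>0$ there is $D$ such that $\sum_{v:k_v>D}k_v\le\varepsilon N$.

(iii) For every $\eta>0$ there is $\kappa\in(0,\eta]$ such that $|\partial S|\ge\kappa N$ whenever $S$ and its complement both have at least $\eta N/2$ nodes.

(iv) For every $\varepsilon>0$ there is a set $Z_\varepsilon$ of at most $\varepsilon N$ nodes such that any $u\le N^{1-\varepsilon}$ nodes outside $Z_\varepsilon$ span at most $(1+\varepsilon)u$ links.

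We now define the entropy. An $\ell$-path is a self-avoiding path $P=(P_0,\dots,P_\ell)$. A {\it packing} is a function $y\ge0$ on $\ell$-paths such that $\sum_{P:P_j=v}y(P)\le1$ for every node $v$ and every position $j$. Put
\begin{equation}
h(y)=\frac1{\ell N}\sum_Py(P)\ln\frac1{y(P)},\qquad H_\ell(G)=\max_yh(y).
\end{equation}
For multipliers $\lambda_j(v)\ge0$ write $\lambda(P)=\sum_j\lambda_j(P_j)$. Lagrange duality gives
\begin{equation}\label{psi}
\ell NH_\ell(G)=\min_{\lambda\ge0}\Psi(\lambda),\qquad
\Psi(\lambda)=\sum_{j,v}\lambda_j(v)+\sum_Pe^{-1-\lambda(P)}.
\end{equation}
At the minimum, $y=e^{-1-\lambda}$ is a packing, and its constraints are tight wherever $\lambda_j(v)>0$.

\medskip\noindent{\bf Lemma 1.} {\it Fix $\ell$. (a) For every $\tau>0$ there is $z>0$ with the following property. For large $N$ and any set $Z$ of at most $zN$ nodes, some packing is invariant under path reversal, vanishes on paths meeting $Z$, and has $h(y)\ge H_\ell(G)-\tau$. (b) $H_\ell(G)$ converges to a finite limit $H_\ell$, which depends only on the limits in (i).}

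{\it Proof.} (a) The optimal packing is unique by strict concavity, so it is invariant under reversal. Set it to zero on the paths meeting $Z$. Their total mass $\mu N$ is at most $(\ell+1)|Z|$. The numbers $\pi(P)=\prod_{j<\ell}k_{P_j}^{-1}$ sum to at most $N$. By the log-sum inequality, the sum of $y\ln(\pi/y)$ over the removed paths is at most $N\mu\ln(1/\mu)$. We bound the sum of $y\ln(1/\pi)$ by using the packing constraints at nodes of degree above $D$. The loss in $h$ is then at most
\[
\frac\mu\ell\ln\frac1\mu+\mu\ln D+\frac1N\sum_{v:k_v>D}\ln k_v .
\]
Choose $D$ by (ii), and then choose $z$.

(b) By (a) and (ii), deleting all nodes of degree above a large $D$ changes the value by at most $\tau$. Each constraint then involves at most $D^\ell$ paths. Hence the minimizer in Eq.~(\ref{psi}) has $\lambda_j(v)\le\ell\ln D$, and $\nabla\Psi$ has Lipschitz constant $(\ell+1)D^\ell$ on $\lambda\ge0$. Starting from zero, $T$ steps of projected gradient descent come within $O(N/T)$ of the minimum \cite{BT}. The value of $\Psi$ after $T$ steps is a sum over nodes of a bounded function of a ball whose radius does not depend on $N$. Divided by $N$, it converges by (i). Now let $T\to\infty$ and $\tau\to0$. $\square$

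\medskip We set
\begin{equation}
H=\inf_\ell H_\ell,\qquad \delta_\ell=\frac{2\ln(\ell+3)+1}{\ell}.
\end{equation}
The multipliers in Eq.~(\ref{psi}) supply weights for which distances are long.

\medskip\noindent{\bf Lemma 2.} {\it For every $\ell$ and $\varepsilon>0$ there is a constant $K$ such that, for large $N$, some weights satisfy $0<\bar w\le H_\ell+3\varepsilon$ and $\sum_te^{-d(s,t)}\le K$ for all $s$. In particular $\Delta\ge\ln(N/2K)$.}

{\it Proof.} Take the minimizer $\lambda$ and put $\nu_v=\sum_{P:P_0=v}e^{-1-\lambda(P)}$. Obtain $\lambda'$ by adding $\nu_v$ to $\lambda_0(v)$. Then
\[
\sum_{j,v}\lambda'_j(v)=\ell NH_\ell(G),\qquad
\sum_{P:P_0=v}e^{-\lambda'(P)}=\nu_ve^{1-\nu_v}\le1 .
\]
Define
\[
w_v=\frac1\ell\sum_j\lambda'_j(v)+\varepsilon+{\bf 1}[k_v>D]\ln k_v .
\]
For large $D$, condition (ii) gives the bound on $\bar w$.

Consider a path $\gamma$ from $s$ with $L$ hops, and sort its subpaths of $\ell$ hops by starting position modulo $\ell$. In at least one class, the sum of $\lambda'$ over the subpaths is at most $\ell^{-1}\sum_{v\in\gamma}\sum_j\lambda'_j(v)$. The subpaths of a class are consecutive blocks that cover all but fewer than $2\ell$ hops. For fixed $L$ and a fixed class, sum $e^{-w(\gamma)}$ over $\gamma$, starting from the far end. Each block contributes a factor at most 1. Each uncovered hop contributes at most $D$, because of the last term in $w$. Therefore
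\[
\sum_\gamma e^{-w(\gamma)}\le\ell D^{2\ell}\sum_{L\ge0}e^{-\varepsilon L}=:K.\qquad\square
\]

The next three lemmas bound distances from above for arbitrary weights with $\bar w=1$. Their constants, and the size of $N$ that they require, do not depend on $w$. Call $g$ {\it Lipschitz} if $g(v)\le g(u)+w_v$ for all neighbors $u,v$. Examples are $d(s,\cdot)$, its average over $s$, and $f$.

\medskip\noindent{\bf Lemma 3.} {\it Let $g$ be Lipschitz. (a) With $\eta<1$ and $\kappa$ as in (iii), $g$ is within $1/\kappa$ of its median at all but $\eta N$ nodes. (b) If $g>r_0$ at no more than $N/2$ nodes, then}
\begin{equation}\label{tail}
\sum_v\big(g(v)-r_0\big)_+\le(\Lambda+1)\sum_{v:g(v)>r_0}w_v .
\end{equation}

{\it Proof.} Let $T_r=\{v:g(v)-w_v\le r<g(v)\}$, so that $\int|T_r|\,dr=N$. The boundary of $\{g\le r\}$ lies in $T_r$. By (iii), $|T_r|\ge\kappa N$ between the quantiles of $g$ of orders $\eta/2$ and $1-\eta/2$. These quantiles thus differ by at most $1/\kappa$, which proves (a).

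The set $\{g>r\}$ is the union of $T_r$ and $S=\{g-w>r\}$, and $\partial S\subseteq T_r$. For $r\ge r_0$ it therefore has at most $(\Lambda+1)|T_r|$ nodes. Integrating over $r\ge r_0$ proves (b). $\square$

\medskip Apply part (a) to $f$ and then to $d(s,\cdot)$. This gives a set $V_\eta$ of at least $(1-\eta)N$ nodes such that, for each $s\in V_\eta$,
\begin{equation}\label{conc}
|d(s,t)-\Delta|\le2/\kappa\quad\text{for all but $\eta N$ nodes $t$.}
\end{equation}
Distances well below $\Delta$ are in fact exponentially rare.

\medskip\noindent{\bf Lemma 4.} {\it Let $\eta\le1/20$ and $\beta=\eta\kappa$. There is a set $W$ of at least $(1-7\eta)N$ nodes such that}
\begin{equation}\label{lower}
\sum_{s\in W}e^{-\beta d(s,t)}\le3Ne^{-\beta\Delta}\qquad\text{for all }t\in W.
\end{equation}

{\it Proof.} Give each $s\in V_\eta$ an independent exponential variable $\xi_s$ of mean one, and put $F_s(v)=\ln\xi_s+\beta d(s,v)$. Label $v$ by the minimizer $\sigma(v)$ of $F_s(v)$. The probability that $\sigma(v)=s$ is $p_s\propto e^{-\beta d(s,v)}$.

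Call $v$ contested if its two smallest scores differ by at most $x=\beta w_v$. The probability that $v$ is uncontested is
\[
\sum_s\frac{p_s}{p_s+e^x(1-p_s)}\ge e^{-x}\ge1-\beta w_v .
\]
By Markov's inequality, with probability at least $1-\eta$ fewer than $\kappa N$ nodes are contested.

Two uncontested neighbors $u,v$ have the same label. Indeed, if their labels were $s\ne s'$, then
\[
F_s(u)<F_{s'}(u)-\beta w_u\le F_{s'}(v),
\]
and symmetrically $F_{s'}(v)<F_s(u)$. Group the uncontested nodes by label. The boundary of any union of groups consists of contested nodes. If there are fewer than $\kappa N$ of those, (iii) says that every such union has fewer than $\eta N/2$ or more than $(1-\eta/2)N$ nodes. Adding groups one at a time shows that one group has more than $(1-\eta)N$ nodes.

Together with Eq.~(\ref{conc}), this shows that a uniformly random $v$ has $d(\sigma(v),v)<\Delta-2/\kappa$ with probability at most $3\eta$. For all but $6\eta N$ nodes $t$, the conditional probability given $v=t$ is then at most $1/2$. For such $t$,
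\[
\sum_{s\in V_\eta}e^{-\beta d(s,t)}\le2Ne^{-\beta(\Delta-2/\kappa)}\le3Ne^{-\beta\Delta}.
\]
Let $W$ consist of the nodes of this kind that lie in $V_\eta$. $\square$

\medskip The main estimate converts the entropy of a packing into short distances.

\medskip\noindent{\bf Lemma 5.} {\it Suppose $H_\ell>\delta_\ell$, and let $\tau>0$. There is a constant $M$ such that}
\begin{equation}\label{typ}
\Delta\le\Big(\frac a{H_\ell-\delta_\ell}+\tau\Big)\ln N,\qquad a=\frac1N\sum_{v:w_v\le M}w_v .
\end{equation}

{\it Proof.} We choose the constants in the following order. Take $\tau'$ so small that
\[
0<(H_\ell-\delta_\ell-2\tau')^{-1}\le(H_\ell-\delta_\ell)^{-1}+\tau/2,
\]
and take $z$ from Lemma 1(a) for $\tau'$. Put $M=4/z$. Choose $D\ge2$ so that at most $zN/4$ nodes have degree above $D$. Apply Lemma 4 with $\eta=\min\{z/28,1/20\}$. Finally, choose $\varepsilon\le\min\{z/4,1/4,\beta\tau/8\}$ with $\ell^2\varepsilon\ln D\le1-\ln2$.

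Let $Z$ consist of $Z_\varepsilon$, the complement of $W$, and the nodes with $w_v>M$ or $k_v>D$. Then $|Z|\le zN$. Lemma 1 gives a reversal-invariant packing $y$ that avoids $Z$ and has $h(y)\ge H_\ell-2\tau'$.

Put $\rho=\Delta-(2\varepsilon/\beta)\ln N$. For $o\notin Z$ let $A(o)=\{o\}\cup\{t\notin Z:d(o,t)\le\rho\}$, and for $o\in Z$ let $A(o)=\{o\}$. By Eq.~(\ref{lower}), $|A(o)|\le1+3N^{1-2\varepsilon}$. For $o\notin Z$, let $G_o$ be the subgraph induced by the nodes within $\ell$ hops of $A(o)$ in $G-Z$. It has at most $N^{1-\varepsilon}$ nodes when $N$ is large.

{\it A walker with a marker.} A walker at $X$ follows a path $P$ with $P_0=X$ with probability $y(P)$, and rests with the remaining probability. Denote its move by $\Pi$, regarding a rest as the path with the single node $X$, and denote its new position by $X'$. The transition matrix is symmetric, so the uniform distribution is stationary. A marker $O$ stays in place if $X'\in A(O)$ and jumps to $X'$ otherwise. Its new position is $O'$.

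Start with $O=X$ uniform and take the limit of the time-averaged distributions. This gives a stationary law for $(O,X)$ in which $X$ is uniform and $X\in A(O)$. Let $q$ be the stationary probability that the marker jumps.

Between successive jumps the walker enters nodes of total weight at least $\rho-M$. By the packing constraints, the mean weight entered per step is at most $\ell a$. Averaging over a long time gives
\begin{equation}\label{cost}
q(\rho-M)\le\ell a .
\end{equation}

{\it Entropy balance.} Write $\Ent$ for Shannon entropy. The move $\Pi$ determines $X$ and $X'$, and is independent of $O$ given $X$. Hence
\[
\Ent(X|O)+\Ent(\Pi|X)=\Ent(\Pi|O)=\Ent(X'|O)+\Ent(\Pi|X',O),
\]
where $\Ent(\Pi|X)\ge\ell h(y)$. Condition on whether the marker jumps, noting that $O'=O$ if it does not. This gives
\[
\Ent(X'|O)\le\ln2+q\ln N+\Ent(X'|O').
\]
By stationarity the last term equals $\Ent(X|O)$. Therefore
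\begin{equation}\label{balance}
q\ln N\ge\ell h(y)-\ln2-\Ent(\Pi|X',O).
\end{equation}

{\it The last move is almost determined by its endpoint.} By (iv), any $j$ links of $G_o$ touch at least $j/(1+\varepsilon)$ nodes. By the max-flow min-cut theorem, each link can be assigned fractionally to its endpoints, with total amount $1/(1+\varepsilon)$, so that no node receives more than 1. A fractional bipartite matching is a mixture of matchings. So there is a random matching $\mathcal M$ of links to their endpoints that covers each link of $G_o$ with probability at least $1-\varepsilon$. Given $O=o$, draw $\mathcal M$ independently of $\Pi$.

Call a hop {\it up} if its link is matched to the node it leaves, and {\it down} if its link is matched to the node it enters. On a self-avoiding path an up hop cannot directly follow a down hop. If all links of $\Pi$ are matched, $\Pi$ therefore consists of $J$ up hops followed by $\ell-J$ down hops. Give $J$ two further values, for a rest and for a move with an unmatched link. Then $\Ent(J)\le\ln(\ell+3)$, and
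\[
\Ent(\Pi|X',O)=\Ent(\Pi|X',O,\mathcal M)\le\ln(\ell+3)+\Ent(\Pi|X',O,\mathcal M,J).
\]
Rests contribute nothing to the last term. Moves with an unmatched link have probability at most $\ell\varepsilon$, and at most $D^\ell$ of them end at a given node. They contribute at most $\ell^2\varepsilon\ln D$.

Now suppose $J=j\in\{0,\dots,\ell\}$. The nodes $P_j,\dots,P_\ell$ are determined by $X'$ and $\mathcal M$, so only $Q=(P_0,\dots,P_j)$ is unknown. Let $y_j(Q)$ be the total mass of the $\ell$-paths that begin with $Q$. These numbers sum to at most 1 over the $Q$ that end at a given node. By Gibbs' inequality, the remaining contribution is at most the expectation of $\ln[1/y_J(Q)]$, restricted to $J\in\{0,\dots,\ell\}$.

On the other hand, at most one path $Q$ of $j$ up hops starts at $X$. Thus $\Pr(J=j|X,O,\mathcal M)\le y_j(Q)$, and that expectation is at most $\Ent(J|X,O,\mathcal M)\le\ln(\ell+3)$. Altogether,
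\[
\Ent(\Pi|X',O)\le2\ln(\ell+3)+1-\ln2 .
\]

Equation (\ref{balance}) now gives $q\ln N\ge\ell[h(y)-\delta_\ell]$. By Eq.~(\ref{cost}),
\[
\Delta\le\frac{a\ln N}{h(y)-\delta_\ell}+\frac{2\varepsilon}\beta\ln N+M,
\]
which implies Eq.~(\ref{typ}) for large $N$. $\square$

\section{Results}

\noindent{\bf Theorem 1.} {\it Under conditions (i)--(iv), $H>0$, $H_\ell-\delta_\ell\le H\le H_\ell$ for every $\ell$, and}
\begin{equation}\label{main}
B^*=(1+o(1))\max\Big\{\frac{N\ln N}H,\ 2N\Lambda\Big\}.
\end{equation}

{\it Proof.} Use Lemma 4 with $\eta=1/20$. Some $t\in W$ has $w_t\le2$, and the term $s=t$ in Eq.~(\ref{lower}) gives $\Delta\le2+\beta^{-1}\ln(3N)$. Apply this to the weights of Lemma 2, rescaled to mean one. It follows that $H_\ell\ge\beta$ for all $\ell$, so $H>0$. Applying Lemma 5, with $a\le1$, to the weights of Lemma 2 for another length $\ell'$ gives $H_{\ell'}\ge H_\ell-\delta_\ell$. Hence $H\ge H_\ell-\delta_\ell$.

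For the weights of Lemma 2, Jensen's inequality shows that the mean distance between distinct nodes is at least $\ln[(N-1)/K]$. Equation (\ref{dual}) then gives $B^*\ge(1-o(1))N\ln N/H$.

Next let $S$ attain $\Lambda$. All $2|S|(N-|S|)$ routes between $S$ and its complement meet $\partial S$, so $B^*\ge2(N-|S|)\Lambda$. For any $\eta>0$, either $|S|\le\eta N$, or $\Lambda=O(1)$ by (iii) and the first term in Eq.~(\ref{main}) is the larger. This proves the lower bound.

For the upper bound fix $\tau>0$. Lemma 5 with large $\ell$ gives an $M$ such that $\Delta\le(a/H+\tau)\ln N$ for all weights of mean one. Take $\eta=\min\{\tau/M,1/2\}$ in Eq.~(\ref{conc}). Any set of at most $\eta N$ nodes has weight at most $(1-a+\tau)N$. For $s\in V_\eta$, Eq.~(\ref{tail}) therefore gives
\[
g(s):=\frac1N\sum_td(s,t)\le\Delta+\frac2\kappa+(\Lambda+1)(1-a+\tau).
\]
The function $g$ is Lipschitz and exceeds this bound at no more than $\eta N$ nodes. A second use of Eq.~(\ref{tail}) yields
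\[
\frac1{N^2}\sum_{s,t}d(s,t)\le a\,\frac{\ln N}H+(1-a)\,2\Lambda+\tau(\ln N+2\Lambda)+O(1).
\]
The first two terms are a convex combination of $\ln N/H$ and $2\Lambda$. Use Eq.~(\ref{dual}) and let $\tau\to0$. $\square$

\medskip The best critical insertion rate is thus asymptotic to $\min\{H/\ln N,\,1/(2\Lambda)\}$.

Moreover, every routing with $B_{max}=O(N\ln N)$ has a mean number of hops $L_{avg}$ of order exactly $\ln N$. The upper bound follows from $\sum_vB_v=N(N-1)(L_{avg}+1)$, which is Eq.~(8) of Ref.~\cite{Danila2} in our convention. For the lower bound take $w_v=1+\ln k_v$. Then $\sum_te^{-d(s,t)}\le1$, so the mean weight of a route is at least $\ln(N-1)$. Hence
\[
\ln(N-1)\le(L_{avg}+1)(1+\ln D)+\frac{B_{max}}{N(N-1)}\sum_{v:k_v>D}\ln k_v .
\]
By (ii), the last term is below $\frac12\ln N$ for a large constant $D$.

We turn to random networks, writing ``whp'' for ``with probability tending to one.'' It suffices to verify (i) in probability, with a deterministic limit, and (ii)--(iv) whp for each value of their parameters. Every subsequence then has a further subsequence on which Theorem 1 applies almost surely, so its conclusion holds in probability. Below, $C$ denotes constants independent of $N$, and $\varphi(x)=-x\ln x-(1-x)\ln(1-x)$.

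We use the sequential form \cite{BBCS} of the BA model \cite{BA}. Nodes 1 and 2 are joined by $m$ links. Each later node sends $m$ links, one at a time, to older nodes chosen in proportion to their current degrees. Multiple links are merged for routing, but count toward degrees in the estimates below. We number the random links $i=1,\dots,m(N-2)$. When link $i$ is drawn, the older nodes have total degree at least $2i$.

\medskip\noindent{\bf Theorem 2.} {\it For BA networks with $m\ge3$, $B^*/(N\ln N)$ converges in probability to $1/H_{BA}(m)$, where $H_{BA}(m)$ is the constant $H$ of the ensemble. As $m\to\infty$,}
\begin{equation}\label{HBA}
H_{BA}(m)=\ln(em/2)+O(m^{-1/4}\ln m).
\end{equation}

{\it Proof. Conditions (i) and (ii).} The network, with each node marked by its birth time $x_v=v/N$, converges locally in probability to the P\'olya-point tree \cite{BBCS,GHHR,vdH}. The limiting degree distribution has mean $2m$, which is also the limit of the mean degree. This gives (ii).

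{\it Condition (iii).} We follow the counting idea of Ref.~\cite{MPS}. Fix $S$ with $|S|=xN$ and $\eta/2\le x\le1-\eta/2$. Also fix the indices of the links that cross the cut, assuming that there are at most $\kappa N$ of them. Put $b=\lceil\kappa N\rceil+m$. When a side sends its $j$th noncrossing link, its total degree is at most $2(j+b)$. If the two sides send $a_1$ and $a_2$ noncrossing links, the probability of this pattern is at most
\[
\frac{(a_1+b)!\,(a_2+b)!}{b!^2\,(a_1+a_2)!}=e^{-N[m\varphi(x)+o_\kappa(1)]}.
\]
Here $o_\kappa(1)$ is uniformly small for small $\kappa$ and large $N$. There are at most $e^{N[\varphi(x)+o_\kappa(1)]}$ choices of $S$ and of the indices. Since $m\ge2$, for small $\kappa$ whp every such cut has more than $\kappa N$ links. Each of them ends in $\partial S$, so (ii) gives $|\partial S|\ge\kappa N/(2D)$ for a constant $D$.

{\it Condition (iv).} Let $Z_\varepsilon$ consist of the nodes $v\le\varepsilon N/2$ and those of degree above $D=4m/\varepsilon$. A link sent after time $\varepsilon N/2$ hits a given node of degree at most $D$ with conditional probability at most $C/N$. So $j$ given pairs are all links of $G-Z_\varepsilon$ with probability at most $(C/N)^j$. With $j=\lfloor(1+\varepsilon)u\rfloor+1$, the expected number of violating sets of size $u\le N^{1-\varepsilon}$ is at most
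\begin{equation}\label{sparse}
\binom Nu\binom{u(u-1)/2}j\Big(\frac CN\Big)^j\le\Big[C\Big(\frac uN\Big)^\varepsilon\Big]^u\le(CN^{-\varepsilon^2})^u .
\end{equation}
The sum over $u$ tends to zero.

{\it The ratio $\Lambda$ is bounded in probability.} Fix a set $U$ of $u\ge2$ nodes and a subset $S'$ of nodes born after node $u$. We first show that
\begin{equation}\label{urn}
\Pr(\text{all links sent by $S'$ land in $U$})\le\prod_{v\in S'}C\,(u/v)^{m/2}.
\end{equation}
Let $Y_i$ be $mu$ plus the number of links received by $U$ before link $i$. Link $i$ lands in $U$ with conditional probability at most $Y_i/(2i)$. Write $Y^{(j)}=Y(Y+1)\cdots(Y+j-1)$. Given the past,
\[
\mathbb E\,Y_{i+1}^{(j)}\le Y_i^{(j)}\Big(1+\frac1{2i}\Big)^j,\qquad
\mathbb E\big[Y_{i+1}^{(j)};\ \text{link $i$ lands in }U\big]\le\frac{Y_i^{(j+1)}}{2i}.
\]
Iterate these backward to the first link $i_0$ of node $u+1$, where $Y_{i_0}\le2mu$. There are at most $mu$ prescribed links. A prescribed link $i$, sent by node $v$, therefore contributes a factor at most
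\[
\frac{3mu}{2i}\prod_{i_0\le i'<i}\Big(1+\frac1{2i'}\Big)\le C\sqrt{u/v}.
\]
This proves Eq.~(\ref{urn}).

Put $t_u=u^{2/3}N^{1/3}$ and $j=\lceil0.97u\rceil$. Let $E_u$ be the event that some set $U$ of size $u$ contains $j$ nodes born after $t_u$ that send all their links into $U$. Because $m\ge3$, we have $\sum_{v>t_u}(u/v)^{m/2}\le Cu(u/N)^{1/6}$. Thus
\[
\Pr(E_u)\le\binom N{u-j}\frac{[Cu(u/N)^{1/6}]^j}{j!}\le[C(u/N)^{1/8}]^u .
\]
For small $\eta$, whp no $E_u$ with $2\le u\le\eta N$ occurs.

Next, a link sent by a node $v'>v$ hits $v$ with conditional probability at least $1/(2v')$. It follows that $\mathbb E\,2^{-k_v}\le C(v/N)^{m/4}$, and so $\Pr(k_v\le200m)\le C(v/N)^{3/4}$. The expected number of nodes $v\le t_u$ with $k_v\le200m$ is at most $Cu(u/N)^{1/6}$. Apply Markov's inequality at the powers of two. With probability $1-O(\eta^{1/6})$, this number is at most $u/100$ for all $u\le\eta N$.

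Suppose that both of these good events hold, and that $U=S\cup\partial S$ has $u\le\eta N$ nodes with $|\partial S|\le u/100$. Every link touching $S$ was sent from $U$, so the degrees in $S$ sum to at most $2mu$. At most $u/100$ nodes of $S$ have degree above $200m$, and at most $u/100$ of the others were born by time $t_u$. The remaining nodes of $S$ would make $E_u$ occur, a contradiction.

Hence $|S|/|\partial S|<100$ whenever $|S\cup\partial S|\le\eta N$. For the other sets with $|S|\le N/2$, the ratio is bounded by (iii). Since $\eta$ is arbitrary, $\Lambda$ is bounded in probability, and Theorem 1 gives the first assertion.

{\it Large $m$.} For linked nodes put $\alpha_{uv}=(2/m)\sqrt{x_ux_v}$, and let $R_v=\sum_u\alpha_{uv}$. The local limit is described in terms of the positions $\sqrt{x}$ \cite{BBCS}. A root at position $p$ has $m$ older neighbors, independent and uniform on $[0,p]$. Its younger neighbors form a Poisson process of intensity $\Gamma/p$ on $[p,1]$, where $\Gamma$ has the Gamma$(m,1)$ distribution. Given $p$, the limit $R$ of $R_v$ has mean $p^2+(1-p^2)=1$ and variance
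\[
\frac{4p^2}m\Big[\frac{p^2}{12}+\frac{1-p^3}{3p}+\frac{(1-p^2)^2}{4p^2}\Big]=O(1/m).
\]
By (ii), the node averages of $R_v$ and $|R_v-1|$ tend to 1 and to $O(m^{-1/2})$, respectively.

For $m\ge6$, take $\ell=1$ and $\lambda_0(v)=\lambda_1(v)=\frac12\ln[m/(2ex_v)]\ge0$ in Eq.~(\ref{psi}). The exponential terms are then the $\alpha_{uv}$, so
\[
H\le H_1\le\ln\frac m{2e}+1+1=\ln\frac{em}2 .
\]

Conversely, the symmetric matrix $\tilde\alpha_{uv}=\alpha_{uv}/\max\{1,R_u,R_v\}$ has row sums at most 1. Its entries sum to at least $\sum_vR_v-2\sum_v(R_v-1)_+=N[1-O(m^{-1/2})]$. The product $y(P)=\prod_{j=1}^{\ell}\tilde\alpha_{P_{j-1}P_j}$ is a packing. Summed over all walks of $\ell$ hops, this product has mass at least $N[1-O(\ell m^{-1/2})]$. Backtracking walks have mass at most $2\ell N/m$. Walks that close a cycle have mass $o(N)$, because the local limit is a tree. So $y$ has mass at least $(1-\mu)N$, with $\mu$ of order $\ell m^{-1/2}$.

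The packing constraints give $\sum_Py(P)\ln(1/x_{P_j})\ge N\int_\mu^1\ln(1/x)\,dx-o(N)$ at each position $j$. Since $\tilde\alpha\le\alpha$,
\[
H_\ell\ge(1-\mu)\ln(m/2)+1-\mu-\mu\ln(1/\mu).
\]
Taking $\ell=\lceil m^{1/4}\rceil$ and using $H\ge H_\ell-\delta_\ell$ proves Eq.~(\ref{HBA}). $\square$

\medskip For ER networks, take $n$ nodes and link each pair with probability $c/n$, where $c>1$ is fixed. Let $G$ be the giant component. It has $N\sim\theta n$ nodes, where $\theta>0$ solves $\theta=1-e^{-c\theta}$. Put $I=c-1-\ln c$.

\medskip\noindent{\bf Theorem 3.} {\it For the ER giant component, in probability,}
\begin{equation}\label{ER}
\frac{B^*}{N\ln N}\longrightarrow\max\Big\{\frac1{H_{ER}(c)},\ \frac2{c-1-\ln c}\Big\}.
\end{equation}
{\it For large $c$, $H_{ER}(c)=\ln c+O(c^{-1/4}\ln c)$ and the first term is the larger. For $c$ close to 1 the second term is the larger.}

{\it Proof.} The giant converges locally in probability to the Poisson branching tree conditioned to survive \cite{vdH}. This gives (i), and (ii) follows from the convergence of the mean degree. Theorem 3.9 of Ref.~\cite{BJR} states that for each $\varepsilon>0$ there is $\delta>0$ such that, whp, deleting any $\delta n$ nodes leaves a component with at least $(\theta-\varepsilon)n$ nodes. Deleting $\partial S$ shows that (iii) holds. The count in Eq.~(\ref{sparse}) gives (iv) with $Z_\varepsilon$ empty.

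It remains to show that $\Lambda\sim\ln n/I$. In the definition of $\Lambda$ we may assume that $U=S\cup\partial S$ is connected, since one of its components has at least as large a ratio. Put $u=|U|$ and fix small $\xi,\eta>0$. If $u>\eta n$ or $|\partial S|>\xi u$, the ratio is bounded. Counting spanning trees of $U$, the expected number of the remaining sets with a given $u$ is at most
\[
\binom nu u^{u-2}\Big(\frac cn\Big)^{u-1}e^{\varphi(\xi)u}\Big(1-\frac cn\Big)^{(1-\xi)u(n-u)}\le n\,e^{-(I-\tau)u},
\]
where $\tau\to0$ as $\xi,\eta\to0$. So whp all these sets have $u\le\ln n/(I-2\tau)$, and $\Lambda\le(1+o(1))\ln n/I$.

For the reverse bound we use the structure theorem of Ref.~\cite{DLP}, which gives a model whose whp properties transfer to the giant. In that model the 2-core has $n[e^{-c\theta}(c\theta)^j/j!+o(1)]$ nodes of degree $j$, for each $j\ge2$. Each core node carries an independent Poisson branching tree of mean $c'<1$, where $c'e^{-c'}=ce^{-c}$. Such a tree has $u$ nodes with probability
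\[
e^{-c'u}(c'u)^{u-1}/u!=e^{-Iu+O(\ln u)}.
\]
Thus whp some tree has $(1+o(1))\ln n/I$ nodes. Its nodes other than the root form a set $S$ with $|\partial S|=1$. Theorem 1 now gives Eq.~(\ref{ER}).

For large $c$, repeat the last part of the proof of Theorem 2 with $\alpha_{uv}=1/c$ and $\lambda_0=\lambda_1=\frac12\ln(c/e)$. Now $R_v=k_v/c$, so the node average of $R_v$ is $1+O(e^{-c})$ and that of $|R_v-1|$ is $O(c^{-1/2})$. The same steps give the stated expansion of $H_{ER}$, which is less than $I/2$ for large $c$.

Finally let $c=1+\varepsilon$ with $\varepsilon$ small, so that $\theta=2\varepsilon+O(\varepsilon^2)$. Write $k'_v$ for degrees in the 2-core. Give each nonbacktracking walk of $\ell$ hops in the core the mass $\frac15\prod_{j=1}^{\ell-1}(k'_{P_j}-1)^{-1}$. At every position, node $v$ then carries mass $k'_v/5$. Discard the walks that intersect themselves or meet a node with $k'_v\ge6$. This removes mass $O(\ell\varepsilon^6n)$ and leaves a packing.

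Each interior visit to a node with $k'_v=3$ adds $\ln2$ to $\ln(1/y)$, and there are $[\frac23\varepsilon^2+O(\varepsilon^3)]N$ such nodes. Therefore
\[
H_\ell\ge(1-1/\ell)\big[\tfrac25\varepsilon^2-O(\varepsilon^3+\ell\varepsilon^5)\big]\ln2 .
\]
With $\ell=\lceil\varepsilon^{-5/2}\rceil$, Theorem 1 gives $H\ge(\frac25\ln2-o(1))\varepsilon^2$. This exceeds $I/2=(\frac14+o(1))\varepsilon^2$, because $\frac25\ln2>0.277$. $\square$

\medskip We can now compare with Ref.~\cite{Danila2}, keeping in mind that its ER samples were required to be connected, whereas ours are giant components. The optimal betweenness has exponent one in both ensembles. The local slope of $N\ln N$ on a double logarithmic plot is $1+1/\ln N$, which falls from 1.31 to 1.14 as $N$ grows from 25 to 1600. Both fitted exponents lie in this range, so they are compatible with finite-size effects. If they persisted, the heuristic would miss the optimum by a power of $N$.

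BA networks are indeed at a disadvantage when the mean degree is large, since $H_{ER}(2m)-H_{BA}(m)\to\ln(4/e)$. However, at any fixed $m\ge3$ the ratio of the two optimal capacities tends to a constant as $N\to\infty$, and this constant tends to one as $m\to\infty$.

\section{Conclusions}

On networks satisfying (i)--(iv), the optimal maximum betweenness is asymptotically the larger of an entropy bound and a separator bound. For BA networks with $m\ge3$ and for every supercritical ER giant component, it is a deterministic constant times $N\ln N$. The best transport capacity of these networks decays only as $1/\ln N$. Any routing within a constant factor of that capacity uses paths of mean length of order $\ln N$, so the logarithmic path lengths observed in Ref.~\cite{Danila2} are both attainable and unavoidable.

Some questions remain. We have characterized $H$ variationally, with error at most $\delta_\ell$ at level $\ell$, but have no closed form at fixed degree. For BA networks with $m=2$ our verification of (i)--(iv) still applies, so Eq.~(\ref{main}) holds, but we have not estimated $\Lambda$. We have not worked out the configuration model, the third ensemble of Ref.~\cite{Danila2}. Finally, our lower bounds apply to the heuristic of Refs.~\cite{Danila1,Danila2}, but we have not shown that it attains them.

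\end{document}
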